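\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,eucal}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\GN}{\mathcal{GN}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\diag}{\operatorname{diag}}
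\newcommand{\ext}{\P\hookrightarrow\G\overset{q}{\twoheadrightarrow}\S}

\begin{document}

\title{A Short Proof of the Classification of Cartan Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donsig, Fuller and Pitts classified Cartan triples by extensions of
inverse semigroups.  We give a short, self-contained proof, assuming
neither separability nor fullness.  An extension is represented by
matrices indexed by a transversal, and the conditional expectation
takes a matrix to its diagonal.  We also isolate a linearity condition
that the original proof uses tacitly.  It is not automatic, and it
holds exactly when the extension comes from a Cartan triple.
\end{abstract}

\maketitle

\section{Introduction}

Feldman and Moore~\cite{FM} showed that a separably acting von Neumann
algebra with a Cartan MASA can be rebuilt from a measured equivalence
relation and a cocycle.  Donsig, Fuller and Pitts~\cite{DFP1} replaced
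these data by an extension of inverse semigroups, and so removed the
separability assumption.  In~\cite{DFP2} they went on to \emph{Cartan
triples} $(\M,\N,\D)$.  Here $\D$ is a regular abelian subalgebra of
$\M$ which need not be maximal, and its relative commutant $\N$ is the
range of a faithful normal conditional expectation.

The partial isometries of $\N$ and of $\M$ that normalize $\D$ form
inverse monoids $\P$ and $\G$, and these fit into an extension
\[ \ext. \]
The main result of~\cite{DFP2} has three parts.  The quotient $\S$ is
a Cartan inverse monoid \cite[Proposition~2.13]{DFP2}; two triples are
isomorphic exactly when their extensions are equivalent
\cite[Theorem~2.22]{DFP2}; and an abstract extension of this shape is
realized by a triple \cite[Theorems~4.10 and~4.11]{DFP2}.  Our purpose
is to give a simpler proof of all three.  They appear below as
Proposition~\ref{P:ext}, Theorem~\ref{T:unique}, and
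Theorems~\ref{T:triple} and~\ref{T:realize}, and are combined in
Theorem~\ref{T:main}.

The statement of the third part needs a correction.  Each $v\in\G$
acts on $\P$ by $p\mapsto v^*pv$.  Call the extension \emph{linear} if
all these maps extend linearly to $\N$.  This property is not among
the hypotheses in~\cite{DFP2}, but it is used in the proof of
\cite[Lemma~4.7]{DFP2}, where a linear combination of elements of $\P$
is conjugated by an element of $\G$.  Example~\ref{E:nonlinear} shows
that it can fail, and that \cite[Theorem~4.11]{DFP2} is false without
it.  The extension of a triple is always linear.  Thus assuming
linearity loses nothing: we realize every extension that can be
realized.

There are other approaches to nearby results.  Regular subalgebras of
von Neumann algebras with separable predual are described by cocycle
actions of measured groupoids in work of Popa, Shlyakhtenko and
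Vaes~\cite{PSV} and of Chakraborty~\cite{Ch}.  Renault~\cite{Re}
treats Cartan MASAs through Boolean groupoids.  For $C^*$-algebras,
Exel~\cite{Ex} and Kwa\'sniewski and Meyer~\cite{KM} use Fell bundles
over inverse semigroups, and Buss, Exel and Meyer~\cite{BEM} construct
the expectation for such a bundle by passing to $W^*$-algebras.  We
use no result from these papers or from~\cite{DFP1,DFP2}.

We next describe the proof.  Every $v\in\G$ lies above a largest
element $\Delta(v)$ of $\P$.  We choose a maximal set $B\subseteq\G$
with $\Delta(b^*c)=0$ for $b\neq c$, and send $v$ to the matrix
\[ \lambda(v)=\bigl[\Delta(b^*vc)\bigr]_{b,c\in B}. \]
A Parseval identity, Lemma~\ref{L:parseval}, shows that this is a
representation.  Since $\Delta(b^*vb)=b^*\Delta(v)b$, the diagonal of
$\lambda(v)$ is $\lambda(\Delta(v))$.  The conditional expectation is
therefore just compression to the diagonal, which is visibly faithful
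and normal.  This replaces the order-preserving section, the cocycle,
the reproducing kernel Hilbert modules and the separate faithfulness
argument of~\cite{DFP2}.  The same lemma, applied a second time, finds
all the normalizers without Arveson's averaging theorem.  A few lines,
Lemma~\ref{L:support}, replace both uses of Frol\'{\i}k's theorem.
Finally, uniqueness is proved by taking the closed span of a graph, so
no weights are needed.

Several ingredients are borrowed.  The map $\Delta$ comes
from~\cite{DFP1,DFP2} and rests on the fixed point idempotents of
Leech~\cite{Le}.  Sets such as $B$ are bases in the spirit of Pimsner
and Popa~\cite{PP}.  They occur in~\cite{CPZ} and in
\cite[Proposition~3.8 and Lemma~4.7]{DFP2}, where they decompose a
representation that has already been built and $\P$ is seen to act
diagonally.  Here $B$ is used to define both the representation and
the expectation, following the classical matrix formula for an induced
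representation of a group.  Gluing normalizers by joins in $\S$ is
also an idea of~\cite{DFP1}.  Lemma~\ref{L:support} adapts a familiar
argument about free actions (see Kallman~\cite{Ka}), and the graph
argument is folklore.

\section{The extension of a Cartan triple}\label{S:ext}

In this section we attach an extension to a Cartan triple,
Proposition~\ref{P:ext}, and prove that it is a complete invariant,
Theorem~\ref{T:unique}.  We first list the textbook facts we need.
The definitions, apart from Definition~\ref{D:linear}, are those
of~\cite{DFP1,DFP2}.

Inclusions of von Neumann algebras are unital.  We write $\Z(\N)$ for
the center of $\N$, $\proj(\D)$ for the projections of $\D$, and
$\D^c=\D'\cap\M$.  A $*$-isomorphism of von Neumann algebras is
normal, a normal $*$-homomorphism has weak-$*$ closed range, and an
abelian von Neumann algebra has hyperstonean spectrum
\cite[Chapter~III]{Ta}.

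In an inverse semigroup $\G$, we write $v^*$ for the inverse of $v$
and $\E(\G)$ for the idempotents, which commute.  The relation
$v\leq w$ means that $v=we$ for some $e\in\E(\G)$; equivalently
$v=wv^*v$, or $v=vv^*w$.  This order respects products and inverses,
and an element below an idempotent is idempotent.  We call $\G$
\emph{fundamental} if only idempotents commute with all of $\E(\G)$.
The \emph{Munn congruence} identifies $v$ and $w$ when $vev^*=wew^*$
for all $e\in\E(\G)$.  Its quotient is fundamental, the quotient map
restricts to an isomorphism between the idempotents, and the image of
$v$ is idempotent exactly when $v$ commutes with $\E(\G)$.  See
\cite[Sections~1.4 and~5.2]{La}.

Let $\D$ be an abelian von Neumann subalgebra of $\M$, and let
$\GN(\M,\D)$ be the set of partial isometries $v\in\M$ with
$v^*\D v\cup v\D v^*\subseteq\D$.  Their initial and final projections
lie in $\D$ and hence commute.  So $\GN(\M,\D)$ is an inverse monoid,
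in which the inverse is the adjoint and the idempotents are
$\proj(\D)$.

\begin{definition}
We call $(\M,\N,\D)$ a \emph{Cartan triple} if $\D$ is an abelian von
Neumann subalgebra of $\M$, the span of $\GN(\M,\D)$ is weak-$*$ dense
in $\M$, $\N=\D^c$, and there is a faithful normal conditional
expectation $E\colon\M\to\N$.  An \emph{isomorphism} of triples is a
$*$-isomorphism $\M_1\to\M_2$ carrying $\D_1$ onto $\D_2$.
\end{definition}

\begin{definition}
A \emph{Cartan inverse monoid} is a fundamental inverse monoid $\S$
with zero such that
\begin{enumerate}
\item $\E(\S)$ is a Boolean algebra with hyperstonean Stone space;
\item any two elements of $\S$ have a meet; and
\item every pairwise orthogonal family in $\S$ has a join, where $s$
  and $t$ are \emph{orthogonal} if $s^*t=st^*=0$.
\end{enumerate}
An \emph{$\N$-Clifford inverse monoid} is one of the form
$\P=\GN(\N,\D)$ for a von Neumann subalgebra $\D\subseteq\Z(\N)$.  It
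contains the unitaries of $\N$, and so spans $\N$.
\end{definition}

\begin{definition}\label{D:ext}
Let $\S$ and $\P$ be as above.  An \emph{extension} $\ext$ consists of
an inverse semigroup $\G$, an embedding $\iota\colon\P\to\G$, and a
surjective homomorphism $q$ which is one-to-one on idempotents and
satisfies $q^{-1}(\E(\S))=\iota(\P)$.  Two extensions are
\emph{equivalent} if there are isomorphisms $\alpha\colon\G_1\to\G_2$
and $\tilde\alpha\colon\S_1\to\S_2$, and a $*$-isomorphism
$\theta\colon\N_1\to\N_2$ with $\theta(\P_1)=\P_2$, such that
$\alpha\iota_1=\iota_2\theta|_{\P_1}$ and
$q_2\alpha=\tilde\alpha q_1$.
\end{definition}

Except in Section~\ref{S:example}, we treat $\iota$ as an inclusion.
Then $\E(\G)=\proj(\D)$, $q$ maps this set isomorphically onto
$\E(\S)$, and $0,1\in\D$ are the zero and identity of $\G$.  Because
$\S$ is fundamental, an element of $\G$ commuting with $\proj(\D)$
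lies in $\P$.  For $v,w\in\G$ we have
\begin{equation}\label{coset}
q(v)\leq q(w)\iff \bigl(w^*v\in\P\text{ and }ww^*v=v\bigr)
\iff v\in w\P.
\end{equation}
Indeed, if $q(v)\leq q(w)$, then $q(w^*v)\leq q(w^*w)$ is idempotent,
and $q(vv^*)\leq q(ww^*)$ gives $vv^*\leq ww^*$.  The second condition
clearly implies the third, and the third implies the first.  Note that
this argument does not require $\S$ to be a Cartan inverse monoid.

\begin{lemma}\label{L:delta}
Let $\ext$ be an extension.  For each $v\in\G$, the set
$\{p\in\P:p\leq v\}$ has a largest element $\Delta(v)$.  For
$p,p'\in\P$ and $w\in\G$,
\[ \Delta(v^*)=\Delta(v)^*,\qquad \Delta(pvp')=p\Delta(v)p',\qquad
   \Delta(w^*vw)=w^*\Delta(v)w. \]
\end{lemma}

\begin{proof}
Take $e\in\proj(\D)$ with $q(e)=q(v)\wedge1$.  Then $q(ve)=q(e)$, so
$ve\in\P$.  If $p\in\P$ and $p\leq v$, then $q(p^*p)=q(p)\leq q(e)$,
so $p=vp^*p\leq ve$.  Thus $\Delta(v)=ve$.

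The first identity holds because inversion preserves $\P$ and the
order.  The other two say that $\Delta(g^*vh)=g^*\Delta(v)h$ when
$g,h\in\P$ or $g=h$.  In either case, applying $q$ shows that
$g^*\P h$ and $g\P h^*$ lie in $\P$.  Put $m=\Delta(g^*vh)$.  From
$g^*\Delta(v)h\leq g^*vh$ we get $g^*\Delta(v)h\leq m$.  From
$gmh^*\leq gg^*vhh^*\leq v$ we get $gmh^*\leq\Delta(v)$, and hence
$m=g^*gmh^*h\leq g^*\Delta(v)h$.
\end{proof}

\begin{definition}\label{D:linear}
An extension is \emph{linear} if for every $v\in\G$ there is a linear
map $\beta_v\colon\N\to\N$ with $\beta_v(p)=v^*pv$ for all $p\in\P$.
\end{definition}

Linearity is preserved by equivalence: take
$\beta_{\alpha(v)}=\theta\beta_v\theta^{-1}$.  As $\P$ spans $\N$, the
identities
\[ \beta_v(xy)=\beta_v(x)\beta_v(y),\quad
   \beta_v(x^*)=\beta_v(x)^*,\quad
   \beta_v(vv^*x)=\beta_v(x),\quad
   \beta_{v^*}(\beta_v(x))=vv^*x \]
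pass from $\P$ to $\N$.  So $\beta_v$ is multiplication by $vv^*$
followed by a $*$-isomorphism of $vv^*\N$ onto $v^*v\N$.  In
particular, it is a normal $*$-homomorphism.

The next lemma does not assume $\N=\D^c$, since we will later use it
to prove that equality.

\begin{lemma}\label{L:support}
Let $\D\subseteq\Z(\N)$ and $\N\subseteq\M$ be von Neumann algebras,
and let $E\colon\M\to\N$ be a conditional expectation.  Given
$v\in\GN(\M,\D)$ and $y\in\D^c$, there is $z\in\proj(\D)$ such that
$vz\in\D^c$ and $E(vy)=E(vzy)$.
\end{lemma}

\begin{proof}
Put $a=E(vy)$.  The weak-$*$ closed ideal $\{d\in\D:ad=0\}$ of $\D$
equals $(1-z)\D$ for a projection $z$, and $a=az=E(vzy)$.  For
$d\in\D$ we have $dv=v(v^*dv)$, so
\[ ad=da=E(dvy)=E\bigl(vy(v^*dv)\bigr)=a(v^*dv). \]
Hence $dz=(v^*dv)z$, and $dvz=v(v^*dv)z=vzd$.
\end{proof}

\begin{proposition}\label{P:ext}
Let $(\M,\N,\D)$ be a Cartan triple.  Put $\G=\GN(\M,\D)$ and
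$\P=\GN(\N,\D)$, and let $q\colon\G\to\S$ be the quotient by the Munn
congruence.  Then $\P$ is an $\N$-Clifford inverse monoid, $\S$ is a
Cartan inverse monoid, and $\ext$ is a linear extension.  Moreover,
$\Delta=E|_\G$.
\end{proposition}

\begin{proof}
Since $\N=\D^c$, we have $\D\subseteq\Z(\N)$, and $\P=\G\cap\N$
consists of the elements of $\G$ commuting with $\proj(\D)$.  Thus
$\P=q^{-1}(\E(\S))$, and~\eqref{coset} applies.  Also, $\S$ is
fundamental, and the Stone space of $\E(\S)\cong\proj(\D)$ is the
spectrum of $\D$, which is hyperstonean.

For $v\in\G$, Lemma~\ref{L:support} with $y=1$ gives $E(v)=vz\in\P$.
If $e\in\proj(\D)$ and $ve\in\P$, then $ve=E(ve)=E(v)e\leq E(v)$.  So
$E(v)$ is the largest element of $\P$ below $v$.

To find meets, let $v,w\in\G$ and put $u=vE(v^*w)$.  Then $u\in v\P$
and $u\leq vv^*w\leq w$, so $q(u)$ lies below $q(v)$ and $q(w)$.  If
$q(x)$ does too, then by~\eqref{coset}, $x=wp$ with $p\in\P$, and
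$x=vv^*x=vE(v^*x)=up$.  Hence $q(u)=q(v)\wedge q(w)$.

For joins, observe that for $w\in\G$, the subspace
$w\N=\{x\in\M: w^*x\in\N,\ ww^*x=x\}$ is weak-$*$ closed, and that
by~\eqref{coset},
\begin{equation}\label{closed}
 w\P=\G\cap w\N.
\end{equation}
Suppose the elements $q(v_i)$ are pairwise orthogonal.  Then so are
the $v_i$, because $q(x)=0$ forces $x^*x=0$.  Thus $v=\sum_i v_i$
converges strong-$*$ to a partial isometry.  It lies in $\G$, since
$v^*dv=\sum_i v_i^*dv_i$ and $vdv^*=\sum_i v_idv_i^*$ for $d\in\D$,
and $v_i\leq v$ for all $i$.  If $q(w)$ is any upper bound for the
$q(v_i)$, then every $v_i$ lies in $w\N$, so $v\in\G\cap w\N=w\P$.
Hence $q(v)=\bigvee_i q(v_i)$.

Finally, the extension is linear, with $\beta_v(x)=v^*xv$ computed in
$\M$.
\end{proof}

We call this the extension \emph{associated to} $(\M,\N,\D)$.

\begin{theorem}\label{T:unique}
Two Cartan triples are isomorphic precisely when the extensions
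associated to them are equivalent.  In fact, the map
$\alpha\colon\G_1\to\G_2$ of any equivalence extends to an isomorphism
of the triples.
\end{theorem}

\begin{proof}
An isomorphism of triples preserves $\N$, $\P$, $\G$ and the Munn
congruence, so it gives an equivalence.

Conversely, let $\alpha$ and $\theta$ be as in
Definition~\ref{D:ext}.  The graph $\{(v,\alpha(v)):v\in\G_1\}$ is
closed under products and adjoints, so its weak-$*$ closed span $\L$
is a von Neumann subalgebra of $\M_1\oplus\M_2$.  Since $\alpha$ is an
order isomorphism carrying $\P_1$ onto $\P_2$, it intertwines the two
maps $\Delta$.  By Proposition~\ref{P:ext}, the equation
\[ E_2(y)=\theta(E_1(x)) \]
holds for $(x,y)$ in the graph, and by linearity and normality it
holds on $\L$.  Applying it to $(x^*x,y^*y)$ and using faithfulness,
we see that for $(x,y)\in\L$, $x=0$ if and only if $y=0$.  So the
coordinate maps $\L\to\M_i$ are injective normal $*$-homomorphisms.
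Their ranges are weak-$*$ closed and contain $\G_i$, so they are onto.
Thus $\L$ is the graph of a $*$-isomorphism $\M_1\to\M_2$ extending
$\alpha$.  It carries $\proj(\D_1)$ onto $\proj(\D_2)$, and hence
$\D_1$ onto $\D_2$.
\end{proof}

\section{Representing an extension by matrices}\label{S:rep}

Throughout this section, $\ext$ is an extension with
$\P=\GN(\N,\D)$, and $\N$ is realized as a von Neumann algebra on a
Hilbert space $\H$.  Our goal, Theorem~\ref{T:rep}, is to represent
$\G$ by matrices over $\N$.  The identities of Lemma~\ref{L:delta}
will be used without comment.  We begin with a substitute for a set of
coset representatives.

\begin{definition}
A \emph{transversal} is a subset $B\subseteq\G$ containing $1$ such
that
\begin{enumerate}
\item $\Delta(b^*c)=0$ for distinct $b,c\in B$; and
\item if $v\in\G$ and $\Delta(b^*v)=0$ for all $b\in B$, then $v=0$.
\end{enumerate}
\end{definition}

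Transversals exist.  By Zorn's lemma there is a maximal set $B$
containing $1$ and satisfying (a).  If $\Delta(b^*v)=0$ for all
$b\in B$, then $v\in B$ by maximality, so $v^*v=\Delta(v^*v)=0$ and
$v=0$.

\begin{lemma}\label{L:parseval}
Let $B$ be a transversal and let $v\in\G$.
\begin{enumerate}
\item There are pairwise orthogonal projections $e_b\in\D$, $b\in B$,
  with $\sum_b e_b=v^*v$ and $ve_b=b\Delta(b^*v)$.
\item For every $u\in\G$,
  $\sum_{b}\Delta(b^*u)^*\Delta(b^*v)=\Delta(u^*v)$, the sum
  converging strongly in $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_b=\Delta(b^*v)$ and $e_b=p_b^*p_b$.  As $b^*bp_b=p_b$, we have
$(bp_b)^*(bp_b)=e_b$.  Also $bp_b\leq bb^*v\leq v$.  Therefore
$bp_b=ve_b$ and $e_b\leq v^*v$.  For $b\neq c$, the element
$p_bp_c^*$ of $\P$ lies below $b^*vv^*c\leq b^*c$, hence below
$\Delta(b^*c)=0$.  So $e_be_c=0$.  The projection
$r=v^*v-\sum_b e_b$ of $\D$ satisfies $\Delta(b^*vr)=p_br=0$ for all
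$b$.  Thus $vr=0$, and $r=v^*vr=0$.  This proves (a).  For (b), sum
the following equality over $b$:
\[ \Delta(b^*u)^*p_b=\Delta(u^*bp_b)=\Delta(u^*ve_b)
   =\Delta(u^*v)e_b. \qedhere \]
\end{proof}

Now suppose the extension is linear, and fix a transversal $B$.  Put
\[ \K=\bigoplus_{b\in B}b^*b\,\H\qquad\text{and}\qquad
   \rho(x)=\bigoplus_{b\in B}\beta_b(x)\quad(x\in\N). \]
Then $\rho$ is a unital normal representation of $\N$ on $\K$, and it
is faithful because $\beta_1$ is the identity.  Let $P_b$ be the
projection of $\K$ onto the summand indexed by $b$, and let
\[ E(x)=\sum_{b\in B}P_bxP_b\qquad(x\in\B(\K)) \]
be the usual normal conditional expectation onto the block diagonal
operators.  It is faithful, since $E(x^*x)=0$ forces $xP_b=0$ for
every $b$.

\begin{theorem}\label{T:rep}
There is a one-to-one map $\lambda\colon\G\to\B(\K)$, preserving
products and the involution, such that $\lambda(g)$ has matrix
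$[\Delta(b^*gc)]_{b,c\in B}$.  It agrees with $\rho$ on $\P$, and
\[ E(\lambda(g))=\rho(\Delta(g))\qquad(g\in\G). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:parseval}(b), the formula
$T_v\xi=(\Delta(b^*v)\xi)_{b\in B}$ defines a contraction
$T_v\colon\H\to\K$ for each $v\in\G$, and
\begin{equation}\label{kernel}
 T_u^*T_v=\Delta(u^*v).
\end{equation}
For $c\in B$, the vector $T_c\xi$ has $c^*c\,\xi$ in position $c$ and
zeros elsewhere.  So the ranges of the $T_v$ span $\K$ densely.  For
$p\in\P$ we have
$(b^*pb)\Delta(b^*v)=\Delta(b^*pbb^*v)=\Delta(b^*pv)$, that is,
$\rho(p)T_v=T_{pv}$.

Let $g\in\G$.  By~\eqref{kernel},
$T_{gu}^*T_{gv}=T_u^*T_{g^*gv}=T_u^*\rho(g^*g)T_v$.  As $\rho(g^*g)$
is a projection, for finite sums we get
\[ \Bigl\|\sum_i T_{gv_i}\xi_i\Bigr\|
   =\Bigl\|\rho(g^*g)\sum_i T_{v_i}\xi_i\Bigr\|
   \leq\Bigl\|\sum_i T_{v_i}\xi_i\Bigr\|. \]
Hence there is a unique contraction $\lambda(g)$ with
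$\lambda(g)T_v=T_{gv}$ for all $v$.  By uniqueness, $\lambda$ is
multiplicative and agrees with $\rho$ on $\P$.  The equality
$T_u^*\lambda(g)T_v=\Delta(u^*gv)$ shows that
$\lambda(g)^*=\lambda(g^*)$ and, for $u,v\in B$, gives the matrix of
$\lambda(g)$.  Its diagonal entries are
$\Delta(b^*gb)=\beta_b(\Delta(g))$, so
$E(\lambda(g))=\rho(\Delta(g))$.

If $\lambda(g)=\lambda(h)$, then $T_g=\lambda(g)T_1=T_h$, so
$g^*g=T_g^*T_h=\Delta(g^*h)\leq g^*h$.  Thus $g\leq gg^*h\leq h$, and
by symmetry $g=h$.
\end{proof}

\section{The Cartan triple of a linear extension}\label{S:triple}

We keep the linear extension and the notation of Section~\ref{S:rep}.
We will show that $\lambda(\G)$ generates a Cartan triple,
Theorem~\ref{T:triple}, whose extension is the one we began with,
Theorem~\ref{T:realize}.

Identify $\N$ with $\rho(\N)$ and $\G$ with $\lambda(\G)$; by
Theorem~\ref{T:rep}, the two identifications agree on $\P$.  Let $\M$
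be the weak-$*$ closed span of $\G$ in $\B(\K)$.  It is a von Neumann
algebra containing $\N$.  The map $E$ fixes $\N$ and agrees with
$\Delta$ on $\G$, so it restricts to a faithful normal conditional
expectation of $\M$ onto $\N$.  For $x\in\M$,
\begin{equation}\label{total}
 E(b^*x)=0\text{ for all }b\in B\quad\Longrightarrow\quad x=0.
\end{equation}
Indeed, each $v\in\G$ is the weak-$*$ convergent sum
$\sum_b b\Delta(b^*v)$, by Lemma~\ref{L:parseval}(a).  So
$E(v^*x)=\sum_b\Delta(b^*v)^*E(b^*x)=0$ for all $v\in\G$, and hence
$E(x^*x)=0$.

\begin{theorem}\label{T:triple}
$(\M,\N,\D)$ is a Cartan triple.
\end{theorem}

\begin{proof}
The elements of $\G$ are partial isometries which conjugate
$\proj(\D)$ into itself.  So $\GN(\M,\D)$ contains $\G$, and its span
is weak-$*$ dense.  Clearly $\N\subseteq\D^c$.  For the reverse
inclusion, let $x\in\D^c$ and put $y=x-E(x)\in\D^c$.  Given $v\in\G$,
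take $z$ as in Lemma~\ref{L:support}.  The element $vz$ of $\G$
commutes with $\proj(\D)$, so it lies in $\P$.  Therefore
\[ E(vy)=E(vzy)=vzE(y)=0. \]
By~\eqref{total}, $y=0$, so $x\in\N$.
\end{proof}

\begin{theorem}\label{T:realize}
We have $\GN(\M,\D)=\G$, and the extension associated to $(\M,\N,\D)$
is equivalent to $\ext$.
\end{theorem}

\begin{proof}
Let $\P\hookrightarrow\G_1\overset{q_1}{\twoheadrightarrow}\S_1$ be
the extension associated to $(\M,\N,\D)$, so that
$\G\subseteq\G_1=\GN(\M,\D)$.  By Proposition~\ref{P:ext}, its map
$\Delta$ is $E|_{\G_1}$.  By~\eqref{total}, $B$ is a transversal for
this extension too.

Let $w\in\G_1$.  Lemma~\ref{L:parseval}(a), applied in $\G_1$, gives
pairwise orthogonal projections $e_b\in\D$ with $w=\sum_b we_b$ and
$we_b\in b\P\subseteq\G$.  The elements $we_b$ are pairwise
orthogonal, so their images under $q$ have a join in $\S$, say $q(v)$
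with $v\in\G$.  By~\eqref{coset}, every $we_b$ lies in $v\P$.  Hence
$w$ lies in the weak-$*$ closed subspace $v\N$, and~\eqref{closed}
gives
\[ w\in\G_1\cap v\N=v\P\subseteq\G. \]
Thus $\G_1=\G$.  By~\eqref{coset}, the conditions $q(v)=q(w)$ and
$q_1(v)=q_1(w)$ are both equivalent to $v\P=w\P$.  So
$\tilde\alpha(q(v))=q_1(v)$ defines an isomorphism of $\S$ onto
$\S_1$.  Together with $\alpha=\lambda$ and $\theta=\rho$, it is the
required equivalence.
\end{proof}

We can now state the classification in full.

\begin{theorem}\label{T:main}
An extension of a Cartan inverse monoid by an $\N$-Clifford inverse
monoid is equivalent to the extension associated to a Cartan triple if
and only if it is linear.  Passing to the associated extension is a
bijection from isomorphism classes of Cartan triples to equivalence
classes of linear extensions.  The construction of this section is its
inverse; in particular, up to isomorphism it does not depend on $\H$
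or $B$.
\end{theorem}

\begin{proof}
Associated extensions are linear by Proposition~\ref{P:ext}, and
linearity is preserved by equivalence.  The map on classes is well
defined and one-to-one by Theorem~\ref{T:unique}.
Theorems~\ref{T:triple} and~\ref{T:realize} show that it is onto and
identify its inverse.
\end{proof}

\begin{remark}\label{R:same}
The triple just built is spatially isomorphic to the one
in~\cite{DFP2}.  That construction starts from an order-preserving
section $j$ of $q$.  Its Hilbert space is spanned by vectors
$k_s\otimes1\otimes\xi$, for $s\in\S$ and $\xi\in\H$, with inner
products given by the kernel $j(s^*t\wedge1)$, and $v\in\G$ acts by
\[ k_s\otimes1\otimes\xi\mapsto
   k_{q(v)s}\otimes1\otimes\bigl(j(q(v)s)^*vj(s)\bigr)\xi. \]
The element $m=j(s\wedge t)$ lies below $j(s)$ and $j(t)$, and
$q(m^*m)=s^*t\wedge1$.  Hence
$\Delta(j(s)^*j(t))=m^*m=j(s^*t\wedge1)$.  Using~\eqref{coset},
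\eqref{kernel} and the identity $T_vp=T_{vp}$ for $p\in\P$, we find
that $k_s\otimes1\otimes\xi\mapsto T_{j(s)}\xi$ extends to a unitary
carrying that representation to $\lambda$.
\end{remark}

\section{An example}\label{S:example}

We finish by showing that linearity does not follow from
Definition~\ref{D:ext}, even when $\N=\D=\mathbb{C}^2$.

\begin{example}\label{E:nonlinear}
Let $\D$ be the diagonal matrices in $M_2(\mathbb{C})$, and let $\ext$
be the extension associated to $(M_2(\mathbb{C}),\D,\D)$.  Keep $\G$
and $q$, but replace the inclusion of $\P$ by
\[ \iota(\diag(x,y))=\diag(x,\overline{y}). \]
Since $\iota$ is an automorphism of the semigroup $\P$ fixing each
idempotent, the result is again an extension.  Let
$v=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\G$.
Then $v^*\iota(1)v=\iota(1)$, while
\[ v^*\iota(i1)v=v^*\diag(i,-i)v=\diag(-i,i)=\iota(-i1). \]
So $\beta_v$ would have to send $1$ to $1$ and $i1$ to $-i1$, which no
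linear map does.  By Theorem~\ref{T:main}, this extension is not
equivalent to the extension of any Cartan triple.
\end{example}

\begin{remark}
A nonlinear extension still generates a Cartan triple, as
\cite[Theorem~4.10]{DFP2} asserts.  Define $\rho$ on $\P$ only, by
$\rho(p)=\bigoplus_b b^*pb$; then Theorem~\ref{T:rep} and
Remark~\ref{R:same} hold with the same proofs.  By Stone duality, each
Boolean isomorphism $e\mapsto b^*eb$ of $\proj(bb^*\D)$ onto
$\proj(b^*b\D)$ extends to a $*$-isomorphism.  So
$\lambda|_{\E(\G)}$ extends to a faithful normal representation of
$\D$, and every projection of $\lambda(\E(\G))''$ belongs to
$\lambda(\E(\G))$.  The proofs of~\eqref{total} and
Theorem~\ref{T:triple} now show that
$(\lambda(\G)'',\lambda(\P)'',\lambda(\E(\G))'')$ is a Cartan triple.
However, its extension is not the given one.  In
Example~\ref{E:nonlinear}, the transversal $\{1,v\}$ gives
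$\lambda(\diag(x,y))=\diag(x,y,\overline y,\overline x)$, so
$\lambda(\P)''$ is $\mathbb{C}^4$ rather than $\mathbb{C}^2$.
\end{remark}

\end{document}
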